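\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[The sharp exponent for cohomology growth]{On the sharp exponent in lower bounds for cohomology growth in $p$-adic analytic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
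\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\begin{abstract}
Consider a tower of finite index subgroups of a group $\Gamma$, defined by a $p$-adic analytic group $G$ and stable under a finite $\ell$-group $\Theta$. For $\ell\neq p$ Kionke proved that linear growth of the mod-$\ell$ cohomology in $\Gamma^\Theta$ forces growth with exponent $\dim G^\Theta/\dim G$ in $\Gamma$. We raise the exponent to $(\dim G^\Theta+\rho)/\dim G$, where $\rho$ is an invariant of the coadjoint action, and we show that the new exponent is sharp. The result holds for $\ell=p$ as well. We also improve Kionke's bounds for sublinear growth and for rational coefficients.
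\end{abstract}

\maketitle

\section{Introduction}

For the Betti numbers in a $p$-adic analytic tower there are general upper bounds, due to Calegari--Emerton \cite{CE1} and to Bergeron, Linnell, L\"uck and Sauer \cite{BLLS}. Much less is known about lower bounds when the growth is slower than linear. Towers of $3$-manifolds were treated in \cite{CE2}. In arbitrary dimension Kionke \cite{Kio} derived lower bounds from the presence of a finite group of symmetries. The purpose of this article is to find the best exponent in his theorem.

Throughout, $p$ and $\ell$ are prime numbers, \emph{which may be equal}.

\subsection{The main result}\label{sec:setup}
Let $G$ be a compact $p$-adic analytic group of dimension $d\geq1$ and let $\varphi\colon\Gamma\to G$ be a homomorphism with dense image. Let $\Theta$ be a finite $\ell$-group which acts on $\Gamma$ and continuously on $G$, in such a way that $\varphi$ is equivariant. Choose an open, normal, $\Theta$-stable, uniform pro-$p$ subgroup $U$ of $G$, with lower $p$-series $U=U_1\supset U_2\supset\cdots$, and put
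\[
\Gamma_n=\varphi^{-1}(U_n),\qquad h=\dim G^\Theta .
\]
Then $[\Gamma:\Gamma_n]\asymp p^{nd}$. We assume that $\Gamma_1$ is of type (FP). We fix an integer $r\geq0$ and write
\[
b_{\geq r}(\,\cdot\,)=\sum_{i\geq r}\dim H^i(\,\cdot\,,\F_\ell).
\]

The setting of \cite{Kio} is the special case where $\ell\ne p$, the map $\varphi$ is injective and $\Gamma$ is of type (VFP). Its main theorem states that, for $\alpha\in[0,1]$ and $\lambda\in[0,h]$, the hypothesis
\begin{equation}\label{eq:hyp}
b_{\geq r}(\Gamma_n^\Theta)\gg\bigl([\Gamma^\Theta:\Gamma_n^\Theta]\,p^{-n\lambda}\bigr)^\alpha
\end{equation}
implies $b_{\geq r}(\Gamma_n)\gg[\Gamma:\Gamma_n]^{\alpha(h-\lambda)/d}$. The largest exponent available in this way is $h/d$.

That exponent takes no account of the bracket on the Lie algebra $\fg$ of $G$. Write $\fg=\fh\oplus\fm$, where $\fh=\fg^\Theta$ and $\fm$ is the $\Theta$-stable complement. We identify $\fh^*$ with the space of linear forms on $\fg$ which vanish on $\fm$. For $f\in\fh^*$ let $2\rho(f)$ be the rank of the alternating form
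\[
\fm\times\fm\to\Q_p,\qquad (x,y)\mapsto f([x,y]).
\]
Define
\[
\rho=\max_{f\in\fh^*}\rho(f),\qquad \rho_0=\min_{0\neq f\in\fh^*}\rho(f),
\]
with $\rho_0=0$ if $h=0$.

\begin{theorem}\label{thm:main}
Let $p$ and $\ell$ be arbitrary primes. If $b_{\geq r}(\Gamma_n^\Theta)\gg[\Gamma^\Theta:\Gamma_n^\Theta]$, then
\[
b_{\geq r}(\Gamma_n)\gg[\Gamma:\Gamma_n]^{(h+\rho)/d}.
\]
The hypothesis holds for $r=0$ if $\Gamma^\Theta$ is finite.
\end{theorem}

If $\fg$ is semi-simple and $\Theta$ is cyclic, then by Lemma \ref{lem:ss} the exponent equals
\begin{equation}\label{eq:ss}
\frac{\dim\fg+\dim\fh-\rk\fg+\rk\fh}{2\dim\fg}.
\end{equation}
In the equal rank case, for instance, it lies halfway between $h/d$ and $1$.

The second theorem applies to every rate of growth in $\Gamma^\Theta$. Put
\[
a_n=\frac{p^{(n-1)h}}{[\Gamma_1^\Theta:\Gamma_n^\Theta]}\;b_{\geq r}(\Gamma_n^\Theta).
\]

\begin{theorem}\label{thm:range}
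\textup{(a)} For all $p$ and $\ell$ we have $b_{\geq r}(\Gamma_n)\geq a_n$ and $a_n\ll p^{nh}$.

\textup{(b)} If $\ell\neq p$ and $a_n\ll p^{n\gamma}$ for some $\gamma>0$, then $b_{\geq r}(\Gamma_n)\gg a_n^{1+\rho_0/\gamma}$.

\textup{(c)} If $\ell\neq p$ and $h>0$, then \eqref{eq:hyp} implies
\[
b_{\geq r}(\Gamma_n)\gg[\Gamma:\Gamma_n]^{\frac{\alpha(h-\lambda)}{d}\left(1+\frac{\rho_0}{h}\right)}.
\]
\end{theorem}

Part (a) contains Kionke's theorem and extends it to $\ell=p$. If $\fg$ is semi-simple and $\Theta$ acts non-trivially on every non-zero ideal, then part (c) strictly increases every positive exponent which that theorem produces (see Lemma \ref{lem:ss}).

The exponent in Theorem \ref{thm:main} cannot be raised.

\begin{theorem}\label{thm:sharp}
Let $p$ be any prime. There are examples with $\Gamma^\Theta=\{1\}$ and
\[
b_{\geq0}(\Gamma_n)\asymp[\Gamma:\Gamma_n]^{(h+\rho)/d}
\]
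of each of the following kinds.
\begin{enumerate}
\item[(a)] $\ell=2$, the map $\varphi$ is injective, $\Gamma$ is of type \textup{(FP)}, $G$ is open in $\PGL_2(\Q_p)$, and $(d,h,\rho)=(3,1,1)$.
\item[(b)] $\ell$ is arbitrary and $G$ is open in $\bG(K)$. Here $\bG$ is any split semi-simple group over a finite extension $K/\Q_p$, and $\Theta$ is any non-trivial finite $\ell$-subgroup of a split maximal torus, acting by conjugation, such that $\fh$ is a Levi factor of a parabolic subalgebra.
\item[(c)] $\ell=2$ and $(d,h,\rho)$ is any triple of integers with $h\geq1$, $\rho\geq0$ and $h+2\rho\leq d$.
\end{enumerate}
\end{theorem}

The inequality $h+2\rho\leq d$ always holds, and $h=0$ forces $\rho=0$. For odd $p$ the example (a) satisfies all assumptions of \cite{Kio}; the bound obtained there has exponent $1/3$, while the true exponent is $2/3$. Theorem \ref{thm:range}(b) is sharp too, see Remark \ref{rem:sharp}.

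Here is the idea of the proof. Let $m=\lceil n/2\rceil$ and $q=p^{n-m}$. The group $A=\Gamma_m/\Gamma_n$ is abelian, so for $\ell\neq p$ the homology of $\Gamma_n$ decomposes according to the characters of $A$. Smith theory shows that a positive proportion of the $q^h$ characters fixed by $\Theta$ occur with multiplicity $\gg p^{mh}$. These characters account for the bound $p^{nh}$ of \cite{Kio}. However, multiplicities are constant along the conjugation orbits of $\Gamma_1$, and the orbits leave the set of fixed characters in $2\rho$ independent directions. This gains a factor $q^{2\rho}\asymp p^{n\rho}$.

For $\ell=p$ there is no decomposition into characters. We replace it by an inequality for characters with values in a truncated polynomial ring. The inequality loses a power of $n$, and Iwasawa theory removes the loss.

Section \ref{sec:app} contains two applications to arithmetic groups. The algebraic tools are developed in Sections \ref{sec:orbits} and \ref{sec:charp}. Theorems \ref{thm:main} and \ref{thm:range} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. In Section \ref{sec:Q} we obtain the exponent $(h+\rho)/d$ for rational cohomology, with applications to arithmetic groups and to hyperbolic manifolds.

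\subsection{Further comments}
The use of Smith theory in this context is due to Adem \cite{Adem} and Kionke, and our count of fixed components is the one in \cite{Kio}. We are not aware of a later improvement of the exponent obtained there. It is shown in \cite[\S1.2]{Kio} that the Smith inequality can fail for non-constant coefficients. We avoid this difficulty by twisting only with $\Theta$-invariant characters.

That the representations of a congruence quotient are large, and that this constrains cohomology, is a familiar principle; Sarnak and Xue \cite{SX} used it for upper bounds. Treumann and Venkatesh \cite{TV} relate Smith theory to functorial lifts of representations. The factor $p^{n\rho}$ may be thought of as the gain in dimension under such a lift. Where an automorphic lift is known, as for quadratic base change on $\GL_2$, one can also approach bounds of this size by counting lifted forms. Our argument needs no such input.

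The interpolation at the points $(1+t)^a$ in Proposition \ref{prop:fourier} is borrowed from Arsovski's proof of the $p$-adic Kakeya conjecture \cite{Ars}. Lemma \ref{lem:integer} is a variant of known estimates for Iwasawa modules, cf.\ \cite{CE2} and \cite[Prop.~2.18]{EP}.

Two questions are not settled here. We do not know whether Theorem \ref{thm:range}(b) holds for $\ell=p$. Moreover, Theorem \ref{thm:sharp} does not assert that the exponent is attained for every individual pair $(\fg,\Theta)$.

\subsection{Notation and conventions}
We write $x_n\gg y_n$ if $x_n\geq cy_n$ for some $c>0$ and all large $n$, and $x_n\asymp y_n$ if this holds in both directions. Constants never depend on $n$. In the proofs we use homology instead of cohomology, which does not change dimensions, and we put $H_{\geq r}=\bigoplus_{i\geq r}H_i$. Actions on CW-complexes are cellular, and the stabilizer of a cell fixes it pointwise.

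We use the standard fact that $[S:S\cap U_n]\asymp p^{n\dim\overline S}$ for every subgroup $S\subseteq G$. A subgroup $U$ as above exists for every finite group $\Theta$: take a sufficiently deep term in the lower $p$-series of an open normal uniform subgroup of $G\rtimes\Theta$.

\section{Applications to arithmetic groups}\label{sec:app}

We begin by computing the invariants in the semi-simple case. The algebra $\fh$ is then reductive in $\fg$.

\begin{lemma}\label{lem:ss}
Let $\fg$ be semi-simple, let $\fc$ be a Cartan subalgebra of $\fh$ and let $\fz$ be its centralizer in $\fg$. Then
\[
2\rho=(d-\dim\fz)-(h-\rk\fh).
\]
If $\fh$ contains a regular semi-simple element of $\fg$, and in particular if $\Theta$ is cyclic, then $(h+\rho)/d$ is given by \eqref{eq:ss}. If $\fh\neq0$ and $\fh$ contains no non-zero ideal of $\fg$, then $\rho_0\geq1$.
\end{lemma}

\begin{proof}
The spaces $\fh$ and $\fm$ are orthogonal for the Killing form $\kappa$. Hence every $f\in\fh^*$ is $\kappa(z,\cdot)$ for a unique $z\in\fh$. As $f([x,y])=\kappa([z,x],y)$, the radical of our form is the centralizer of $z$ in $\fm$.

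The maximal rank may be computed over an algebraic closure. There a generic $z\in\fh$ is conjugate, under the group generated by $\fh$, to an element of $\fc$ with centralizer $\fz=\fc\oplus(\fz\cap\fm)$. This gives the formula. If $\fh$ contains a regular semi-simple element, then $\dim\fz=\rk\fg$. Such an element exists for cyclic $\Theta$ by \cite{BM}.

Finally, $\{z\in\fh:[z,\fm]=0\}$ is an ideal of $\fg$ by the Jacobi identity. This proves the last assertion.
\end{proof}

\subsection{Application 1: Base change}
Let $\bG\subset\GL_N$ be a connected semi-simple group over a number field $F$, and let $E/F$ be a Galois extension whose degree is a power of $2$. For a prime ideal $\fp$ of $\cO_F$ let $\Gamma(\fp,k)$ be the principal congruence subgroup of level $\fp^k\cO_E$ in $\Gamma=\bG(\cO_E)$. Let $2q_\infty$ be the dimension of the symmetric space of $\bG(F\otimes_\Q\R)$.

\begin{theorem}\label{thm:bc}
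Suppose that $\bG(F\otimes_\Q\R)$ has discrete series and that strong approximation holds for the simply connected cover of $\Res_{E/F}\bG_E$. Then for every $\fp$ we have
\[
\sum_{i\geq q_\infty}\dim H^i(\Gamma(\fp,k),\F_2)\gg[\Gamma:\Gamma(\fp,k)]^{\delta}
\]
as $k\to\infty$, where
\[
\delta=\frac1{[E:F]}+\Bigl(1-\frac1{[E:F]}\Bigr)\frac{\dim\bG-\rk\bG}{2\dim\bG}>\frac13
\]
and $\rk\bG$ is the absolute rank.
\end{theorem}

In \cite[Thm.~2]{Kio} the ideal $\fp$ has to be odd, and the exponent is $1/[E:F]$.

\begin{proof}
Let $\Theta$ be the Galois group. The closure $G$ of $\Gamma$ in $\bG(E\otimes_FF_\fp)$ is open by \cite[Lemma~1]{Kio}. Let $e$ be the ramification index of $\fp$ over $p$. For large $k$ the congruence subgroup of level $\fp^k$ in $G$ is uniform, and its lower $p$-series consists of the subgroups of levels $\fp^{k+e(n-1)}$. So it suffices to treat $e$ towers of the kind in Section \ref{sec:setup}.

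Their fixed groups are the principal congruence subgroups of $\bG(\cO_F)$. By the limit multiplicity theorem, the Betti numbers of these groups in degree $q_\infty$ grow linearly (see \cite[\S2]{Kio}). Thus Theorem \ref{thm:main} applies. Over an algebraic closure, $\fh$ is the diagonal in $\fg=\fh^{[E:F]}$. It contains regular semi-simple elements, and \eqref{eq:ss} equals $\delta$. The inequality $\delta>1/3$ follows from $\dim\bG\geq3\rk\bG$.
\end{proof}

\subsection{Application 2: Division algebras}
In the next application the fixed groups have bounded cohomology. Let $\ell$ be odd and let $\mathcal D$ be a central division algebra of degree $\ell$ over $\Q$. Being cyclic, $\mathcal D$ contains an element $x\notin\Q$ with $x^\ell\in\Q$. Conjugation by $x$ generates a group $\Theta$ of order $\ell$. Let $\Gamma\subset\SL_1(\mathcal D)$ be a $\Theta$-stable arithmetic group; it is a cocompact lattice in $\SL_\ell(\R)$. Let $p\neq\ell$ be one of the infinitely many primes for which $K=\Q(x)\otimes\Q_p$ is a field. By strong approximation the closure $G$ of $\Gamma$ in $\SL_1(\mathcal D\otimes\Q_p)$ is open.

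\begin{theorem}
In this situation $b_{\geq(\ell-1)/2}(\Gamma_n)\gg[\Gamma:\Gamma_n]^{1/2}$.
\end{theorem}

For comparison, \eqref{eq:hyp} holds with $\alpha=1$ and $\lambda=(\ell-1)/2$, for which \cite{Kio} gives the exponent $1/(2\ell+2)$.

\begin{proof}
We have $d=\ell^2-1$, and $\fh$ is the space of elements of trace zero in $K$, so $h=\ell-1$. Since $\ell$ is prime, every non-zero $z\in\fh$ generates $K$. Its centralizer in $\fm$ is therefore zero, and $\rho_0=(\ell^2-\ell)/2$.

The field $\Q(x)$ has exactly one real place. By the unit theorem the groups $\Gamma_n^\Theta$ are free abelian of rank $r=(\ell-1)/2$. Their closures have dimension at most $r$, so $a_n\asymp p^{n\gamma}$ for some $\gamma\geq h-r=(\ell-1)/2$. Theorem \ref{thm:range}(b) gives $b_{\geq r}(\Gamma_n)\gg p^{n(\gamma+\rho_0)}$, and $\gamma+\rho_0\geq d/2$.
\end{proof}

\section{Uniform pro-$p$ groups and coadjoint orbits}\label{sec:orbits}

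In this section $\Theta$ may be any finite group. As in \cite[Ch.~4, 9]{DDMS} we identify $U$, as a set, with a Lie lattice $L\subset\fg$. It satisfies $[L,L]\subseteq pL$, and $[L,L]\subseteq4L$ if $p=2$. We have $U_n=p^{n-1}L$. Automorphisms of $U$ are linear on $L$, and conjugation by $x$ is $\exp(\ad x)$. Put
\[
L^*=\Hom(L,\Z_p),\qquad M=L^*\cap\fh^*=(L^*)^\Theta .
\]
The lattice $M$ is a direct summand of rank $h$ in $L^*$. Hence $M/QM\subseteq L^*/QL^*$ for every power $Q$ of $p$.

\begin{lemma}\label{lem:layer}
Let $m\leq n\leq2m$ and $q=p^{n-m}$. The map $x\mapsto p^{1-m}x$ induces a $(U\rtimes\Theta)$-equivariant isomorphism $U_m/U_n\cong L/qL$, which takes $U_m^\Theta/U_n^\Theta$ onto $L^\Theta/qL^\Theta$. In particular $[U^\Theta:U_n^\Theta]=p^{(n-1)h}$ for all $n$.
\end{lemma}

\begin{proof}
The homogeneous terms of degree at least two in the Campbell--Hausdorff series map $L\times L$ into $pL$. So the product of $x,y\in p^{m-1}L$ is congruent to $x+y$ modulo $p^{2m-1}L$. This gives the isomorphism. For the remaining statements note that $U_m^\Theta=p^{m-1}L^\Theta$, and that $L^\Theta$ is a direct summand of rank $h$ in $L$.
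\end{proof}

The improvement of the exponent comes from the following estimate.

\begin{proposition}\label{prop:orbit}
Let $\Omega\subseteq M$ be compact, and let $j\geq0$ be an integer with $\rho(f)\geq j$ for all $f\in\Omega$. Denote the image of $\Omega$ in $M/QM$ by $\Omega_Q$. There is $c>0$ such that
\[
\sum_{s\in L^*/QL^*}w(s)\geq c\,Q^{2j}\sum_{s\in\Omega_Q}w(s)
\]
for every power $Q$ of $p$ and every $U$-invariant function $w\colon L^*/QL^*\to[0,\infty)$.
\end{proposition}

\begin{proof}
By compactness it is enough to treat the intersection of $\Omega$ with a small neighbourhood of a given point $f_0\in\Omega$. Choose $x_1,\dots,x_{2j}\in L\cap\fm$ such that the forms $f_0\circ\ad x_i$ are linearly independent on $\fm$. Consider the analytic map
\[
\Phi\colon\Z_p^{2j}\times M\to L^*,\qquad \Phi(a,f)=f\circ\exp\Bigl(\ad\sum_i a_ix_i\Bigr).
\]
The point $\Phi(a,f)$ lies in the $U$-orbit of $f$. The derivative of $\Phi$ at $(0,f_0)$ is
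\[
(a,f)\mapsto f+\sum_i a_i\,f_0\circ\ad x_i .
\]
Restricting to $\fm$, where $f$ vanishes, we see that the derivative is injective. Hence there is $e\geq0$ such that
\[
\|\Phi(z)-\Phi(z')\|\geq p^{-e}\|z-z'\|\qquad\text{for } z,z'\in p^e\Z_p^{2j}\times(f_0+p^eM).
\]
We may assume $\Omega\subseteq f_0+p^eM$.

Let $a$ run through representatives in $p^e\Z_p^{2j}$ of the image of this group in $(\Z/Q)^{2j}$. There are at least $(Q/p^e)^{2j}$ of them. Let $f$ run through representatives in $\Omega$ of $\Omega_Q$. By the displayed inequality, $\Phi(a,f)$ lies in any given class modulo $Q$ for at most $p^{e(2j+h)}$ pairs $(a,f)$. Since $w(\Phi(a,f))=w(f)$, the assertion follows with $c=p^{-e(4j+h)}$.
\end{proof}

\section{Complexes over $p$-groups in characteristic $p$}\label{sec:charp}

This section is needed only for $\ell=p$. Let $Q$ be a power of $p$, let $q=pQ$, and let $A\cong(\Z/q)^d$ have generators $x_1,\dots,x_d$. Put
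\[
R=\F_p[\Z/Q]=\F_p[T]/(T^Q-1)=\F_p[t]/(t^Q),\qquad t=T-1 .
\]
For $s\in\Hom(A,\Z/Q)=(\Z/Q)^d$ let $R_s$ be the $R[A]$-module $R$ on which $x_i$ acts as $T^{s_i}$. The next proposition takes the place of the decomposition into characters.

\begin{proposition}\label{prop:fourier}
Let $C$ be a chain complex of free $\F_p[A]$-modules concentrated in degrees $0,\dots,D$. For every $j\geq0$ with $p^j\leq Q$ we have
\[
\sum_{s\in(\Z/Q)^d}\dim t^{djp^j}H_{\geq r}(R_s\otimes_AC)\leq\binom{D+d}{d}\Bigl(\frac Q{p^j}\Bigr)^{d}Q\,\dim H_{\geq r}(C).
\]
\end{proposition}

\begin{proof}
Partition $(\Z/Q)^d$ into $(Q/p^j)^d$ boxes $I=I_1\times\dots\times I_d$, where each $I_i$ consists of $p^j$ consecutive residues. Fix a box and define
\[
P_i(x)=\prod_{a\in I_i}(x-T^a)\in R[x],\qquad W=R[x_1,\dots,x_d]/(P_1(x_1),\dots,P_d(x_d)).
\]

\emph{Step 1: $P_i$ divides $x^q-1$.} Put $y=x-1$ and $z_a=T^a-1\in tR$, so that $x^q-1=y^q$ and $P_i=\prod_a(y-z_a)$. Treat the $z_a$ as variables for a moment. The remainder of $y^q$ on division by $P_i$ is homogeneous of degree $q$ in $y$ and the $z_a$, and its degree in $y$ is less than $p^j$. Its coefficients therefore lie in $t^{q-p^j}R$. This ideal is zero because $q-p^j\geq Q$. Thus $x^q-1=P_iP_i'$ with $P_i'$ monic, and $W$ is an $R[A]$-module.

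\emph{Step 2: the homology of $W\otimes_AC$ is small.} Write $R'=R[x]/(x^q-1)$. As $P_i$ and $P_i'$ are monic, the sequence
\[
0\to R[x]/(P_i)\xrightarrow{P_i'}R'\xrightarrow{P_i}R'\xrightarrow{P_i'}R'\xrightarrow{P_i}\cdots
\]
is exact and splits over $R$. Taking the tensor product over $R$ of these $d$ coresolutions, we get an exact sequence
\[
0\to W\to F^0\to F^1\to\cdots
\]
in which $F^e$ is a free $R[A]$-module of rank $\binom{e+d-1}{d-1}$.

Since $C$ is bounded and free, $W\otimes_AC$ is quasi-isomorphic to the total complex of $F^\bullet\otimes_AC$, where $F^e\otimes_AC_i$ has degree $i-e$. Only finitely many terms occur in each degree. The complex $F^e\otimes_AC$ is a sum of $Q\binom{e+d-1}{d-1}$ copies of $C$. The spectral sequence of the double complex now gives
\[
\dim H_i(W\otimes_AC)\leq Q\sum_{e=0}^{D}\binom{e+d-1}{d-1}\dim H_{i+e}(C)\qquad(i\geq0).
\]
Consequently
\begin{equation}\label{eq:W}
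\dim H_{\geq r}(W\otimes_AC)\leq\binom{D+d}{d}Q\,\dim H_{\geq r}(C).
\end{equation}

\emph{Step 3: interpolation.} There are $R[A]$-linear maps
\[
\bigoplus_{s\in I}R_s\longrightarrow W\longrightarrow\bigoplus_{s\in I}R_s .
\]
The first sends $1\in R_s$ to $\prod_i\prod_{a\in I_i\setminus\{s_i\}}(x_i-T^a)$, an element killed by every $x_i-T^{s_i}$. The second evaluates at the points $(T^{s_1},\dots,T^{s_d})$. The composite is diagonal, with entries
\[
\delta_s=\prod_{i=1}^d\ \prod_{a\in I_i\setminus\{s_i\}}(T^{s_i}-T^a).
\]
If $s_i-a$ has $p$-adic valuation $e$, then $T^{s_i}-T^a$ is a unit times $t^{p^e}$. For fixed $i$ the differences $s_i-a$ run through the non-zero residues modulo $p^j$. So $e<j$, and each value of $e$ occurs at most $p^{j-e}$ times. Hence $\delta_s$ divides $t^{djp^j}$.

Tensor the two maps with $C$ and pass to homology. The image of the composite contains $\bigoplus_{s\in I}t^{djp^j}H_{\geq r}(R_s\otimes_AC)$, and its dimension is bounded by \eqref{eq:W}. Summing over the boxes finishes the proof.
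\end{proof}

We shall apply this with $Q/p^j$ of order $\log Q$. The following lemma allows us to discard the resulting logarithmic factor.

\begin{lemma}\label{lem:integer}
Let $\ell=p$. Either $b_{\geq r}(\Gamma_n)=0$ for all $n$, or $b_{\geq r}(\Gamma_n)\asymp p^{n\delta}$ for an integer $\delta\geq0$.
\end{lemma}

\begin{proof}
Let $\Lambda=\F_p[[U]]$, with maximal ideal $J$. Put $\Lambda_n=\F_p[U/U_n]$ and $P=p^{n-1}$. The ring $\Lambda$ is noetherian, and $\gr_J\Lambda=\F_p[\xi_1,\dots,\xi_d]$ by \cite[Thm.~7.24]{DDMS}. The kernel of $\Lambda\to\Lambda_n$ is generated by the elements $(u-1)^P$ with $u\in U$, so it lies in $J^P$. Comparing dimensions, we also find $\gr\Lambda_n=\gr\Lambda/(\xi_1^P,\dots,\xi_d^P)$.

For a finitely generated right $\Lambda$-module $N\ne0$ let $\delta(N)$ be the Krull dimension of $\gr N$. We claim that
\begin{equation}\label{eq:tor}
\dim N\otimes_\Lambda\Lambda_n\gg P^{\delta(N)},\qquad \dim\Tor_j^\Lambda(N,\Lambda_n)\ll P^{\delta(N)}\quad(j\geq0).
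\end{equation}
The first bound holds because $N\otimes_\Lambda\Lambda_n$ surjects onto $N/NJ^P$.

For the second, lift a graded free resolution of $\gr N$ to a filtered free resolution of $N$. This bounds the dimension of $\Tor_j$ by that of the Koszul homology $H_j(\xi_1^P,\dots,\xi_d^P;\gr N)$. Extend scalars to $\overline\F_p$. A linear change of variables preserves the span of the $\xi_i^P$, so we may assume that $\xi_1,\dots,\xi_{\delta(N)}$ is a system of parameters for $\gr N$. The Koszul homology of this system has finite total dimension. Replacing one parameter by its $P$-th power multiplies the total dimension by at most $P$, by the exact triangle for the cone of a composite. Adjoining a further element at most doubles it. This proves \eqref{eq:tor}.

Take a finite resolution $F_\bullet$ of $\F_p$ by finitely generated projective $\F_p[\Gamma_1]$-modules, and let $N^i$ be the cohomology modules of $\Hom_{\Gamma_1}(F_\bullet,\Lambda)$. This is a bounded complex of finitely generated projective right $\Lambda$-modules. By Shapiro's lemma there is a spectral sequence
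\[
E_2^{-j,i}=\Tor_j^\Lambda(N^i,\Lambda_n)\Longrightarrow H^{i-j}(\Gamma_n,\F_p).
\]
Only terms with $i\geq r$ contribute to $b_{\geq r}(\Gamma_n)$. If all these $N^i$ vanish, we are done. Otherwise let $\delta$ be the maximum of $\delta(N^i)$ for $i\geq r$. Then $b_{\geq r}(\Gamma_n)\ll P^\delta$.

Let $i$ be the largest index with $\delta(N^i)=\delta$. No differential leaves $E^{0,i}$. Those arriving there come from terms with a larger second index, and these have dimension $\ll P^{\delta-1}$. Hence $\dim E_\infty^{0,i}\gg P^\delta$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Homology in this section has coefficients in a field $k$ of characteristic $\ell$. We first record a version of Floyd's inequality \cite{Floyd} which keeps track of an operator.

\begin{lemma}\label{lem:smith}
Let $Z$ be a CW-complex of dimension at most $D$ with an action of $\Theta\times\Z/Q$. Put $c_0=(D+1)^{\log_\ell|\Theta|}$. For every $z\in k[\Z/Q]$ we have
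\[
\dim z^{c_0}H_{\geq r}(Z^\Theta)\leq\dim zH_{\geq r}(Z).
\]
\end{lemma}

\begin{proof}
If $N'\to N\to N''$ is an exact sequence of $k[\Z/Q]$-modules and $y,z\in k[\Z/Q]$, then
\begin{equation}\label{eq:rank}
\dim yzN\leq\dim yN'+\dim zN''.
\end{equation}
Indeed, let $K$ be the image of $N'$. Then $zN\cap K$ has codimension at most $\dim zN''$ in $zN$, and $y$ maps it into $yK$.

By induction along a central series we may assume that $\Theta=\langle\theta\rangle$ has order $\ell$. Let $\sigma,\sigma'$ be the elements $1-\theta$ and $(1-\theta)^{\ell-1}$, in either order. The Smith sequences
\[
0\to\sigma'C_*(Z)\oplus C_*(Z^\Theta)\to C_*(Z)\xrightarrow{\sigma}\sigma C_*(Z)\to0
\]
are exact \cite[III.3]{Bredon} and $\Z/Q$-equivariant. Let $S_i$ be $H_i(\sigma C_*(Z))$ for even $i$ and $H_i(\sigma'C_*(Z))$ for odd $i$. We obtain exact sequences
\[
S_{i+1}\to S_i\oplus H_i(Z^\Theta)\to H_i(Z).
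\]
With $e_i=\dim z^{D+1-i}S_i$, inequality \eqref{eq:rank} yields
\[
e_i+\dim z^{D+1}H_i(Z^\Theta)\leq e_{i+1}+\dim zH_i(Z)\qquad(0\leq i\leq D).
\]
As $e_{D+1}=0$, the lemma follows by descending induction on $i$.
\end{proof}

\subsection{Fixed points in cyclic covers}\label{sec:covers}
The group $\Gamma_1\rtimes\Theta$ has finite virtual cohomological dimension. By Serre's construction \cite[VIII.11]{Brown} it acts properly on a contractible complex $\cE$ of some finite dimension $D$. The action of $\Gamma_1$ is free, and $\cE^\Theta$ is $k$-acyclic by Smith's theorem.

We also use a theorem of Hamilton \cite[Thm.~6.4]{Ham}: in a group of finite virtual cohomological dimension which is of type $\mathrm{FP}_\infty$ over $\F_\ell$, the centralizer of a finite $\ell$-subgroup is of type $\mathrm{FP}_\infty$ over $\F_\ell$. It shows that the trivial $k[\Gamma_1^\Theta]$-module $k$ has a resolution by finitely generated free modules.

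Define
\[
X_n=(U/U_n)\times_{\Gamma_1}\cE\cong\Gamma_n\backslash\cE,\qquad Y_n=(U^\Theta/U_n^\Theta)\times_{\Gamma_1^\Theta}\cE^\Theta,
\]
and let $\Theta$ act diagonally on $X_n$. Because $\Gamma_1$ acts freely, an element of $\Gamma_1$ which takes a point of $\cE^\Theta$ into $\cE^\Theta$ lies in $\Gamma_1^\Theta$. For the same reason, a cell of $\cE$ which is $\Theta$-fixed modulo $\Gamma_1$ and has a face in $\cE^\Theta$ lies in $\cE^\Theta$. So the natural map identifies $Y_n$ with a union of components of $X_n^\Theta$.

By Lemma \ref{lem:layer} the space $Y_n$ consists of $p^{(n-1)h}/[\Gamma_1^\Theta:\Gamma_n^\Theta]$ copies of $\Gamma_n^\Theta\backslash\cE^\Theta$. Therefore
\begin{equation}\label{eq:an}
\dim H_{\geq r}(Y_n)=a_n,\qquad \dim H_{\geq r}(X_n)=b_n:=b_{\geq r}(\Gamma_n).
\end{equation}

For $n\geq2$ we put
\[
m=\lceil n/2\rceil,\qquad q=p^{n-m},\qquad A=U_m/U_n,\qquad B=U_m^\Theta/U_n^\Theta .
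\]
Then $X_n\to X_m$ is a principal $A$-bundle and $Y_n\to Y_m$ is a principal $B$-bundle. Let $Q$ divide $q$ and write $R=k[\Z/Q]$. By Lemma \ref{lem:layer}, an element $s\in L^*/QL^*$ is a homomorphism $A\to\Z/Q$. We use it to form the principal $\Z/Q$-bundles
\[
X(s)=(\Z/Q)\times_AX_n\to X_m,\qquad Y(s)=(\Z/Q)\times_BY_n\to Y_m .
\]

\begin{lemma}\label{lem:covers}
\begin{enumerate}
\item[(a)] The isomorphism class of the $\Z/Q$-space $X(s)$ depends only on the $U$-orbit of $s$.
\item[(b)] If $s\in M/QM$ and $z\in R$, then $\dim z^{c_0}H_{\geq r}(Y(s))\leq\dim zH_{\geq r}(X(s))$.
\item[(c)] The module $H_{\geq r}(Y(s))$ is a subquotient of a free $R$-module of rank at most $c_1p^{mh}$, where $c_1$ is independent of $n$, $Q$ and $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in U$ the map $[c,x]\mapsto[c,ux]$ is an isomorphism $X(s)\to X(us)$. This proves (a).

If $s\in M/QM$, then $s$ is $\Theta$-invariant. So $\theta[c,x]=[c,\theta x]$ defines an action of $\Theta$ on $X(s)$ which commutes with $\Z/Q$. The space $Y(s)$ is the restriction of the bundle $X(s)$ to $Y_m$, and it is fixed pointwise. As $Y_m$ is a union of components of $X_m^\Theta$, it follows that $Y(s)$ is a $\Z/Q$-stable union of components of $X(s)^\Theta$. Now (b) follows from Lemma \ref{lem:smith}.

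Since $\cE^\Theta$ is acyclic, we have
\[
H_*(Y(s))=H_*\bigl(\Gamma_1^\Theta,\,R\otimes_{k[B]}k[U^\Theta/U_n^\Theta]\bigr).
\]
The coefficient module is free over $R$ of rank $p^{(m-1)h}$. The homology vanishes above degree $D$. Computing it with a fixed resolution by finitely generated free modules gives (c).
\end{proof}

\subsection{The case $\ell\neq p$}
Take $k=\overline\F_\ell$ and $Q=q$. Let $\zeta\colon\Z/q\to k^\times$ be a faithful character and let $\epsilon\in R$ be its idempotent. Put
\[
w(s)=\dim\epsilon H_{\geq r}(X(s)),\qquad v(s)=\dim\epsilon H_{\geq r}(Y(s)).
\]
These are the multiplicities of the character $\zeta\circ s$ in the $A$-module $H_{\geq r}(X_n)$ and in the $B$-module $H_{\geq r}(Y_n)$ respectively.

As $p\nmid|\Theta|$, we have $L=L^\Theta\oplus(L\cap\fm)$. Hence restriction identifies $M/qM$ with $\Hom(B,\Z/q)$, and \eqref{eq:an} becomes
\[
\sum_{s\in L^*/qL^*}w(s)=b_n,\qquad\sum_{s\in M/qM}v(s)=a_n .
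\]
By Lemma \ref{lem:covers} the function $w$ is $U$-invariant, and on $M/qM$ we have $v\leq w$ and $v\leq c_1p^{mh}$. For $\Omega$ and $j$ as in Proposition \ref{prop:orbit} we conclude that
\begin{equation}\label{eq:key}
b_n\geq c\,p^{nj}\sum_{s\in\Omega_q}v(s)\qquad(n\geq2),
\end{equation}
with $c>0$ independent of $n$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\ell\neq p$]
The hypothesis says that $a_n\geq c_2p^{nh}$ for some $c_2>0$ and all large $n$. The set of $f\in\fh^*$ with $\rho(f)<\rho$ is a proper Zariski closed subset. So it meets $M$ in a closed set of Haar measure zero. Choose a compact open set $\Omega\subseteq M$ on which $\rho(f)=\rho$, and whose complement has normalized measure at most $c_2/(2c_1)$.

For large $n$ the set $\Omega$ is a union of cosets of $qM$. The elements of $M/qM$ outside $\Omega_q$ then contribute at most
\[
\frac{c_2}{2c_1}\,q^h\cdot c_1p^{mh}\leq\frac{a_n}2
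\]
to $\sum_s v(s)$. Thus \eqref{eq:key} gives $b_n\gg p^{n\rho}a_n\gg p^{n(h+\rho)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
(a) Here $\ell$ is arbitrary. Lemma \ref{lem:smith} for $Z=X_n$ and $z=1$, together with \eqref{eq:an}, gives $b_n\geq a_n$. The bound $a_n\ll p^{nh}$ follows on computing $H_*(Y_n)=H_*(\Gamma_1^\Theta,k[U^\Theta/U_n^\Theta])$ with a fixed resolution of finite type.

(b) By (a) we may assume $\rho_0>0$. Take $\Omega=M\setminus pM$. The characters of $B$ outside $\Omega_q$ are those which are trivial on $U_{n-1}^\Theta/U_n^\Theta$. The quotient of $Y_n$ by this $p$-group is $Y_{n-1}$, so their multiplicities add up to $a_{n-1}$. Hence \eqref{eq:key} reads
\[
a_n-a_{n-1}\leq c^{-1}p^{-n\rho_0}b_n\qquad(n\geq2).
\]
The sequence $b_n$ is non-decreasing, by the transfer. Summing a geometric series, we find a constant $c'$ such that
\[
a_n-a_i\leq c'p^{-i\rho_0}b_n\qquad(1\leq i\leq n).
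\]

Choose $C>0$ with $a_i\leq Cp^{i\gamma}$ for all $i$. For those $n$ with $a_n<2Cp^\gamma$ the assertion follows from (a). For the others let $i\geq1$ be maximal with $2Cp^{i\gamma}\leq a_n$. Then $i<n$, $a_i\leq a_n/2$ and $p^{i+1}>(a_n/2C)^{1/\gamma}$. It follows that
\[
b_n\geq\frac{a_n\,p^{i\rho_0}}{2c'}\gg a_n^{1+\rho_0/\gamma}.
\]

(c) We have $[\Gamma_1^\Theta:\Gamma_n^\Theta]\leq p^{(n-1)h}$ and $\alpha\leq1$. Hence \eqref{eq:hyp} implies $a_n\gg p^{n\alpha(h-\lambda)}$. Apply (b) with $\gamma=h$.
\end{proof}

\subsection{The case $\ell=p$}
Now take $k=\F_p$ and $Q=q/p$, so that $R=\F_p[t]/(t^Q)$ as in Section \ref{sec:charp}.

\begin{proof}[Proof of Theorem \ref{thm:main} for $\ell=p$]
As before, $a_n\geq c_2p^{nh}$ for large $n$. Let $s\in M/QM$, and let $B'$ be the kernel of $s$ on $B$. The space $Y(s)$ consists of $Q/[B:B']$ copies of $B'\backslash Y_n$. The module $\F_p[B']$ has a filtration with $|B'|$ trivial quotients, so
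\[
\dim H_i(Y_n)\leq|B'|\dim H_i(B'\backslash Y_n)
\]
for all $i$. As $|B|=q^h$, we get
\[
\dim H_{\geq r}(Y(s))\geq Qa_n/q^h\geq c_2Qp^{mh}.
\]

Every ideal of $R$ is principal. So by Lemma \ref{lem:covers}(c) the module $H_{\geq r}(Y(s))$ is generated by at most $c_1p^{mh}$ elements. Its quotient by $t^u$ thus has dimension at most $uc_1p^{mh}$. With $\eta=c_2/(2c_1)\leq1/2$ we obtain
\begin{equation}\label{eq:long}
\dim t^uH_{\geq r}(Y(s))\geq\tfrac12c_2Qp^{mh}\qquad\text{for }0\leq u\leq\eta Q .
\end{equation}

For large $n$ let $j\geq0$ be maximal with $c_0dnp^j\leq\eta Q$. Then $p^j\leq Q$, $j\leq n$ and $Q/p^j\ll n$. For $s\in L^*/QL^*$ define
\[
w(s)=Q^{-1}\dim t^{djp^j}H_{\geq r}(X(s)).
\]
This function is $U$-invariant by Lemma \ref{lem:covers}(a). Since $c_0djp^j\leq\eta Q$, Lemma \ref{lem:covers}(b) and \eqref{eq:long} show that $w\geq\frac12c_2p^{mh}$ on $M/QM$. Apply Proposition \ref{prop:orbit} to a non-empty compact open subset of $M$ on which $\rho(f)=\rho$. The result is
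\[
\sum_sw(s)\gg Q^{2\rho}\,Q^h\,p^{mh}\asymp p^{n(h+\rho)}.
\]

On the other hand, $C_*(X_n)$ is a complex of free $\F_p[A]$-modules, and $C_*(X(s))=R_s\otimes_AC_*(X_n)$. So Proposition \ref{prop:fourier} gives $\sum_sw(s)\ll n^db_n$. We have shown
\[
b_n\gg n^{-d}p^{n(h+\rho)}.
\]
By Lemma \ref{lem:integer} we have $b_n\asymp p^{n\delta}$ for some $\delta$. The last estimate forces $\delta\geq h+\rho$.
\end{proof}

\section{Sharpness of the exponent}\label{sec:sharp}

All our examples come from one construction. Let $\Theta\neq\{1\}$ act on a compact $p$-adic analytic group $\mathcal G$. Let $S_0,\dots,S_e$ be subgroups of $\mathcal G$, each of which is polycyclic or a Baumslag--Solitar group $BS(1,b)$ with $b\geq2$. Assume that $S_0$ is $\Theta$-stable and contained in $S_1$. Assume also that each $S_{i-1}\cap S_i$ is polycyclic, with closure of dimension at least $\mu$. The inclusions define a homomorphism
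\[
\widetilde\Gamma=(S_0\rtimes\Theta)*_{S_0}S_1*_{S_1\cap S_2}\cdots*_{S_{e-1}\cap S_e}S_e\longrightarrow\mathcal G\rtimes\Theta .
\]
Let $\Gamma$ be the preimage of $\mathcal G$, so that $\widetilde\Gamma=\Gamma\rtimes\Theta$. Let $G$ be the closure of the image of $\Gamma$, and let $\varphi\colon\Gamma\to G$ be the resulting map.

\begin{lemma}\label{lem:tree}
The group $\Gamma_1$ is of type \textup{(FP)}. Moreover $\Gamma^\Theta=S_0^\Theta$ and $b_{\geq0}(\Gamma_n)\ll p^{n(d-\mu)}$.
\end{lemma}

\begin{proof}
Consider the Bass--Serre tree of $\widetilde\Gamma$, and let $v$ be the vertex with stabilizer $S_0\rtimes\Theta$. The group $\Theta$ permutes the edges at $v$ freely, so $v$ is its only fixed point. Hence $\Gamma^\Theta$ fixes $v$, which gives $\Gamma^\Theta=S_0^\Theta$.

For a vertex or edge group $S$, the number of $\Gamma_n$-orbits on $\widetilde\Gamma/S$ is
\[
[G\rtimes\Theta:SU_n]\ll p^{n(d-\mu)}.
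\]
The stabilizers in $\Gamma_n$ embed in $U$, so they are torsion-free. They are isomorphic to finite index subgroups of the groups $S_i$ or $S_{i-1}\cap S_i$.

Such subgroups are of type (FP) and have uniformly bounded total Betti numbers. In the polycyclic case the bound follows from the Hochschild--Serre spectral sequence, because both the cohomological dimension and the length of a cyclic series are bounded. In the other case the subgroups have the form $BS(1,b^i)$. The Mayer--Vietoris sequence of the finite graph of groups for $\Gamma_n$ now gives the estimate. The same decomposition shows that $\Gamma_1$ is of type (FP).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In each case we arrange that $S_0^\Theta=\{1\}$ and $\mu=d-h-\rho$. The upper bound then comes from Lemma \ref{lem:tree}, and the lower bound from Theorem \ref{thm:main}.

(a) Let $\mathcal G=\PGL_2(\Z_p)$ and $\Theta=\langle\theta\rangle$, where $\theta$ is conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Put $b=1+p$ and choose $x\in\Z_p$ transcendental over $\Q$. Define
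\[
S_0=\langle\diag(b,1)\rangle,\qquad N=\left\{\begin{pmatrix}1&ax\\0&1\end{pmatrix}:a\in\Z[1/b]\right\},\qquad S_1=NS_0\cong BS(1,b).
\]
The involution $\theta$ inverts $S_0$, and $\mu=1$. The Lie algebra of $G$ contains both root spaces, so $d=3$. Further $h=1$, and $\rho=1$ by Lemma \ref{lem:ss}.

The group $\Gamma=S_1*_{S_0}\theta(S_1)=(N*\theta(N))\rtimes S_0$ is of type (FP). It remains to see that $\varphi$ is injective. A reduced word of length $i\geq1$ in $N*\theta(N)$ gives a matrix in $\SL_2(\Q[x])$. Its coefficient of $x^i$ is a non-zero multiple of an alternating product of the matrix units $E_{12}$ and $E_{21}$, and so is non-zero. Thus the matrix has a transcendental entry. But a matrix of determinant one which represents an element of $S_0$ has algebraic entries. This proves injectivity.

(b) Fix a Chevalley model of $\bG$ for the split maximal torus $\mathbf T$ containing $\Theta$, and put $\mathcal G=\bG(\cO_K)$. Let $\mathbf N$ be the unipotent radical of a parabolic subgroup with Levi algebra $\fh$, and let $\mu$ be the dimension of $\mathbf N(K)$ over $\Q_p$. Then $d=h+2\mu$, and Lemma \ref{lem:ss} gives $\rho=\mu$.

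The algebraic units in $K$ are dense in $\cO_K^\times$. Indeed, let $u\in\cO_K^\times$ with $u\ne\pm1$. If $a\in K$ is an algebraic integer close to $u+u^{-1}$, then $X^2-aX+1$ has a root in $K$ close to $u$. We can therefore choose a number field $F\subset K$ which contains the roots of unity of $K$, and for which $\cO_F^\times$ has open closure in $\cO_K^\times$. Then $\Theta\subset\mathbf T(\cO_F)$.

Choose a gallery $\mathbf B_1,\dots,\mathbf B_e$ of Borel subgroups containing $\mathbf T$, such that $\mathbf N\subseteq\mathbf B_1$ and $\mathbf B_e$ is opposite to $\mathbf B_1$. Put
\[
S_0=\mathbf N(\cO_F),\qquad S_i=\mathbf B_i(\cO_F)\quad(1\leq i\leq e).
\]
These groups are polycyclic. No root occurring in $\mathbf N$ is trivial on $\Theta$, so $S_0^\Theta=\{1\}$. The closure of $S_0$ has dimension $\mu$. For $i\geq2$ the closure of $S_{i-1}\cap S_i$ is open in $(\mathbf B_{i-1}\cap\mathbf B_i)(K)$, and
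\[
\dim(\mathbf B_{i-1}\cap\mathbf B_i)=\dim\mathbf B_1-1\geq\dim\mathbf N .
\]
Finally $G$ is open in $\bG(K)$, since its Lie algebra contains two opposite Borel subalgebras.

(c) Give $\mathcal G=\Z_p^\rho\times\Z_p^\rho\times\Z_p^h\times\Z_p^{d-h-2\rho}$ the product
\[
(x,y,z,v)(x',y',z',v')=(x+x',\,y+y',\,z+z'+(x\cdot y')z_0,\,v+v'),
\]
where $z_0=(1,0,\dots,0)$. Let $\Theta=\Z/2$ act by $(x,y,z,v)\mapsto(-x,-y,z,-v)$. This pair has the prescribed invariants. Let $S_1$ be the dense subgroup of points with coordinates in $\Z$, and let $S_0\subseteq S_1$ be given by $y=0$ and $z=0$. Then $S_0^\Theta=\{1\}$ and $\mu=d-h-\rho$.
\end{proof}

\begin{remark}\label{rem:sharp}
A variant of (c) shows that Theorem \ref{thm:range}(b) is sharp for every integer $\gamma$ with $1\leq\gamma\leq h$. Let $p$ be odd, and let $\cO$ be the ring of integers of a number field of degree $h$ in which $p$ is inert. Let $S_1=\cO^i\times\cO^i\times\cO$ be the Heisenberg group, let $\mathcal G$ be the corresponding group over $\cO\otimes\Z_p$, and let $\Theta=\Z/2$ act by $(x,y,z)\mapsto(-x,-y,z)$. Then $\rho_0=ih$.

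Take $S_0=\cO^i\times0\times Z$, where $Z\subset\cO$ is a subgroup of rank $h-\gamma$. For $r=0$, Lemma \ref{lem:tree} gives $a_n\asymp p^{n\gamma}$ and
\[
b_{\geq0}(\Gamma_n)\ll p^{n(\gamma+\rho_0)}\asymp a_n^{1+\rho_0/\gamma}.
\]
\end{remark}

\section{Rational coefficients}\label{sec:Q}

As in \cite[\S5]{Kio}, Lefschetz numbers take the place of Smith theory in characteristic zero. We keep the setting of Section \ref{sec:setup}, except that $\Theta=\langle\tau\rangle$ is now cyclic of arbitrary order $e$, possibly divisible by $p$. We assume that $\cE$ can be chosen so that $X_1$ is a finite complex. The spaces $X_n$, $Y_n$ and $X(s)$ are defined as in Section \ref{sec:covers}.

\begin{theorem}\label{thm:Q}
Suppose that $\chi(Y_1)\neq0$, and that no two components of $X_1^\tau$ have Euler characteristics of opposite signs. Then
\[
\sum_{i}\dim H^i(\Gamma_n,\Q)\gg[\Gamma:\Gamma_n]^{(h+\rho)/d}.
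\]
\end{theorem}

\begin{proof}
Each component of $X_m^\tau$ is a finite cover of a component of $X_1^\tau$. So there is no cancellation, and
\[
|\chi(X_m^\tau)|\geq|\chi(Y_m)|=p^{(m-1)h}|\chi(Y_1)| .
\]
Take $Q=q$ and use complex coefficients. Let $\epsilon\in\C[\Z/q]$ be the idempotent of a faithful character, and put $w(s)=\dim\epsilon H_*(X(s))$. As before, $w$ is $U$-invariant, and $\sum_sw(s)$ is the total Betti number of $\Gamma_n$.

Let $s=es'$ with $s'\in M/qM$. On the fibre of $X(s')$ over a point of $X_m^\tau$, the map $\tau$ is the translation by an element of $\Z/q$ which is killed by $e$. The map $X(s')\to X(s)$ given by $[c,x]\mapsto[ec,x]$ commutes with $\tau$. So $\tau$ acts trivially on the corresponding fibre of $X(s)$.

It follows that $\chi(X(s)^\tau)=q\,\chi(X_m^\tau)$, whereas $c\tau$ has no fixed point for $0\neq c\in\Z/q$. The Lefschetz number of a finite order automorphism of a finite complex is the Euler characteristic of its fixed set. Hence the alternating trace of $\tau$ on $\epsilon H_*(X(s))$ equals $\chi(X_m^\tau)$, and
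\[
w(s)\geq|\chi(X_m^\tau)|\geq p^{(m-1)h}.
\]
Apply Proposition \ref{prop:orbit} to a non-empty compact open subset of $eM$ on which $\rho(f)=\rho$. This gives $\sum_sw(s)\gg q^{2\rho+h}p^{mh}\asymp p^{n(h+\rho)}$.
\end{proof}

The next result improves \cite[Thm.~4]{Kio}, where the exponent is $\dim\bG^\tau/\dim\bG$ and $p$ must be prime to the order of $\tau$.

\begin{theorem}\label{thm:arithQ}
Let $\bG$ be a connected semi-simple $\Q$-group whose simply connected cover has strong approximation, and let $\tau$ be a $\Q$-automorphism of finite order. Assume that the torsion-free arithmetic subgroups of $\bG^\tau$ have non-zero Euler characteristic. Then, for every prime $p$, every arithmetic subgroup of $\bG(\Q)$ contains a $p$-adic analytic tower $(\Gamma_n)$ of finite index subgroups with trivial intersection such that
\[
\sum_i\dim H^i(\Gamma_n,\Q)\gg[\Gamma_1:\Gamma_n]^\delta,\qquad\delta=\frac{\dim\bG+\dim\bG^\tau-\rk\bG+\rk\bG^\tau}{2\dim\bG}.
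\]
\end{theorem}

\begin{proof}
We use the following result of Rohlfs and Speh, in the form given in \cite[Lemma~4 and proof of Thm.~4]{Kio}. Every arithmetic group has a torsion-free $\tau$-stable subgroup $\Gamma$ of finite index with this property: for each $\tau$-stable subgroup $\Gamma_1\subseteq\Gamma$ of finite index, the non-zero numbers among the $\chi(\Gamma_1^{\tau|c})$, $[c]\in H^1(\tau,\Gamma_1)$, have the same sign. Here $\Gamma_1^{\tau|c}$ is the fixed group of the action twisted by $c$.

The closure $G$ of $\Gamma$ in $\bG(\Q_p)$ is open by \cite[Lemma~1]{Kio}. Let $\cE$ be the Borel--Serre bordification of the symmetric space. It is cocompact, and its fixed sets under finite subgroups are contractible \cite{Ji}. The components of $X_1^\tau$ are then classifying spaces for the groups $\Gamma_1^{\tau|c}$, and $\chi(Y_1)=\chi(\Gamma_1^\tau)\neq0$. Apply Theorem \ref{thm:Q} and Lemma \ref{lem:ss}, whose proof is valid for every finite group $\Theta$.
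\end{proof}

\begin{example}
For $\SL_3$ and conjugation by $\diag(-1,-1,1)$ we get $\delta=3/4$. The exponent in \cite{Kio} is $1/2$.
\end{example}

Theorem \ref{thm:Q} does not require arithmeticity.

\begin{theorem}\label{thm:hyp}
Let $N\geq3$ be odd. Let $X$ be the double of a compact connected hyperbolic $N$-manifold along its non-empty totally geodesic boundary. For infinitely many primes $p$ there is a $p$-adic analytic tower of regular covers $X_n\to X$ with $\bigcap_n\pi_1X_n=\{1\}$ and
\[
\sum_i\dim H^i(X_n,\Q)\gg\operatorname{vol}(X_n)^{1-1/N}.
\]
\end{theorem}

\begin{proof}
Let $\Gamma=\pi_1X$, and let $\tau$ be the reflection in a lift of a boundary component. Then $\Gamma\rtimes\langle\tau\rangle$ is a cocompact lattice in $\mathrm O(N,1)$. Its matrix entries generate a finitely generated domain of characteristic zero. By Cassels' theorem \cite{Cas}, such a ring embeds in $\Z_p$ for infinitely many $p$. Let $G$ be the closure of $\Gamma$ in the resulting orthogonal group over $\Z_p$.

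By Borel's density theorem, $\fg$ is a non-zero $\tau$-stable ideal in a $\Q_p$-form of $\mathfrak{so}_{N+1}$. For $N\geq5$ this algebra is simple. For $N=3$ the reflection exchanges its two simple factors over an algebraic closure. So $\fg$ is the whole algebra, and $\fh$ is a form of $\mathfrak{so}_N$. Lemma \ref{lem:ss} gives
\[
d=\frac{N(N+1)}2,\qquad h+\rho=\frac{N^2-1}2 .
\]

Take $\cE$ to be hyperbolic space. The set $X_1^\tau$ lies over the hypersurface $X^\tau$, and $\tau$ is a reflection near each of its points. Its components, one of which is $Y_1$, are thus closed hyperbolic manifolds of the even dimension $N-1$. By Gauss--Bonnet their Euler characteristics are non-zero and have the same sign. Theorem \ref{thm:Q} applies.
\end{proof}

For $N=3$ the $X_n$ are orientable for large $n$, and Poincar\'e duality gives
\[
\dim H^1(X_n,\Q)\gg\operatorname{vol}(X_n)^{2/3}.
\]
The Lefschetz number alone gives the exponent $1/2$, as in the work of Kionke and Schwermer \cite{KS} on arithmetic $3$-manifolds.

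\end{document}
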